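\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thm-defi}[theorem]{Theorem-Definition}
\newtheorem{thm-constr}[theorem]{Theorem-Construction}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{exam}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\tilde}{\widetilde}
\renewcommand{\hat}{\widehat}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bB}{\mathcal{B}}
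\newcommand{\cC}{\mathcal{C}}
\newcommand{\kK}{\mathcal{K}}
\newcommand{\lL}{\mathcal{L}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\rR}{\mathcal{R}}
\newcommand{\tM}{\widetilde{\mathcal{M}}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\mv}{\mathrm{mv}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\ddr}{d_{\mathrm{dR}}}
\newcommand{\git}{/\!\!/}
\newcommand{\lr}{\longrightarrow}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\cone}{cone}

\title[A short construction of DTK invariants]{A Short Construction of Donaldson--Thomas Invariants via Kirwan Blowups}
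\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Donaldson--Thomas invariants; Kirwan blowups; good moduli spaces; perfect obstruction theories}
\subjclass{14A30, 14D23, 14J32, 14N35}

\begin{document}

\begin{abstract}
Savvas proved that a moduli stack of semistable complexes on a Calabi--Yau threefold has a canonical proper Deligne--Mumford model, carrying a zero-dimensional virtual cycle whose degree is deformation invariant. We give a short proof. The blowups are defined by a universal property, and the obstruction theory is the quotient of a truncated cotangent complex by a canonical subsheaf. No gluing data have to be constructed, and families need no separate argument. The resulting obstruction theory is perfect, rather than only semi-perfect.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
A Donaldson--Thomas invariant \cite{Tho} is the degree of the virtual cycle of a proper moduli space of stable sheaves on a Calabi--Yau threefold. If there are strictly semistable objects, the moduli stack has stabilizers of positive dimension and this definition breaks down. Joyce--Song \cite{JS} and Kontsevich--Soibelman \cite{KoSo} deal with this case through Hall algebras.

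Kiem, Li and Savvas \cite{KLS} instead keep the virtual cycle and change the stack. They combine Kirwan's partial desingularization \cite{Kir} with the intrinsic blowups of Kiem--Li \cite{KL}, and obtain a proper Deligne--Mumford stack with a semi-perfect obstruction theory in the sense of Chang--Li \cite{CL}. Savvas \cite{Sav} extended this from sheaves to complexes, replacing GIT by good moduli spaces \cite{Alp13}.

\subsection{Statement of results}
We prove the main theorem of \cite{Sav}, under the same hypotheses and with a stronger conclusion in part (2). Nice stability conditions and nice families are recalled in \S\ref{sec DTK}.

\begin{theorem*}
Let $\sigma$ be a nice stability condition on a smooth projective Calabi--Yau threefold $W$, and let $\mM$ be the $\bC^*$-rigidified stack of $\sigma$-semistable complexes with Chern character $\gamma$.
\begin{enumerate}
\item \emph{[Theorem~\ref{reduction}, Proposition~\ref{same stack}]} There is a canonical proper Deligne--Mumford stack $\tM\to\mM$, isomorphic to $\mM$ over the stable locus. It is the intrinsic stabilizer reduction of $\mM$.
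\item \emph{[Theorem~\ref{pot}, Theorem-Definition~\ref{DTK}]} The symmetric obstruction theory of the stable locus extends to a canonical perfect obstruction theory on $\tM$ of virtual dimension zero. In particular, it extends to a semi-perfect one.
\item \emph{[Theorem~\ref{def inv}]} The number $\mathrm{DTK}(\mM)=\deg\,[\tM]^{\vir}\in\bQ$ is unchanged when $(W,\sigma)$ is deformed in a nice family.
\end{enumerate}
\end{theorem*}

\subsection{Sketch of the construction}
Let $X$ be the derived enhancement of $\mM$. Locally it is a zero locus in a smooth stack $Y=[V/G]$. The proof has three steps.

First, an intrinsic blowup divides every function that is moving for $G^0$ by the equation $t$ of the exceptional divisor. We take this as the definition: its Rees algebra is the initial graded algebra in which such division is possible and unique. Initial objects glue automatically. The same definition applies to perfect complexes $K$, and iteration gives a stack $\tilde X$ and complexes $\tilde K$ on it.

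Second, for smooth $Y$ the sheaf $N_Y=h^0(\tilde{\bT}_Y)/\text{torsion}$ is locally free. Indeed, once $t$ is treated as a coordinate, a blowup only multiplies the infinitesimal action by powers of $t$. This allows an induction on the dimension of the stabilizers.

Third, the symplectic form gives a map $h^{-1}(\bL_{\tilde X}|_{\tM})\to N_Y|_{\tM}$ whose kernel $S$ does not depend on $Y$. The obstruction theory is
\[
\bE=\cone\bigl(S[1]\lr\tau^{\ge-1}(\bL_{\tilde X}|_{\tM})\bigr).
\]
As $S$ is a subsheaf of a globally defined sheaf, there is no cocycle condition to verify.

\subsection{Relation to earlier work}
The proof in \cite{Sav} carries d-critical charts \cite{Joy}, and comparison data on their overlaps, through each blowup and each slice. It rests on the calculus of $\Omega$-equivalence in \cite[\S\S5--6]{KLS} and on a second construction for families in \cite[\S7]{KLS}. Hekking, Rydh and Savvas \cite{HRS} lift the blowups to derived stacks. They develop derived fixed loci, apply the general theory of derived blowups \cite{Hek,HKR}, and relate the tangent complex of the result to the obstruction theories of \cite{KLS,Sav,KS}. Our proof uses none of these results. We do not know of an earlier construction of a perfect obstruction theory of virtual dimension zero on $\tM$.

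Several ideas do come from these works. Rescaling the moving parts of equations and bundles, and dividing the infinitesimal action by $t^2$, are due to \cite{KL,KLS}. Blowing up the derived stack is the idea of \cite{HRS}, and derived Rees algebras are described by a universal property in \cite{Hek}. Our semistable locus is the saturated Proj of Edidin--Rydh \cite{ER}. Keeping $t$ as a coordinate is familiar from W{\l}odarczyk's cobordant blowups \cite{Wlo}. Proposition~\ref{darboux} is a weak Darboux theorem, close to \cite[Proposition~7.9]{KLS} and \cite[Theorem~B]{Par}, and we prove it by the usual Euler vector field argument (cf.\ \cite{BBJ}).

The outside inputs are the slice theorems, minimal dg models, the Cartan model for closed forms, the existence of the good moduli space and of the symplectic form, and the Behrend--Fantechi virtual cycle. Each is stated where it is used, and none concerns blowups.

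\subsection{Layout of the paper}
Charts are set up in \S\ref{sec charts}, and the local form of a symplectic stack is derived in \S\ref{sec darboux}. The stack $\tM$ is constructed in \S\ref{sec reduction} and its obstruction theory in \S\ref{sec obs}. The application to complexes is in \S\ref{sec DTK}.

\subsection{Notation and conventions}
\begin{itemize}
\item[--] We work over a smooth connected quasi-projective complex variety $C$, which may be a point. Smoothness, differential forms and (co)tangent complexes $\bL$, $\bT$ are relative to $C$. In local arguments we take $C$ affine.
\item[--] Complexes are graded cohomologically, and connective means concentrated in degrees $\le0$. Algebras, modules and pullbacks are derived. A \emph{sheaf} is a quasi-coherent sheaf in degree $0$. The classical truncation of $X$ is $X_\cl$.
\item[--] $G$ is a reductive group with identity component $G^0$ and Lie algebra $\fg$. A representation splits as $F=F^{\fix}\oplus F^{\mv}$, where $F^{\fix}=F^{G^0}$.
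\item[--] A perfect obstruction theory on a Deligne--Mumford stack $\mM$ is a map $\bE\to\tau^{\ge-1}\bL_{\mM}$ from a perfect complex of amplitude $[-1,0]$ which is bijective on $h^0$ and surjective on $h^{-1}$.
\end{itemize}

\section{Charts for Stacks with Good Moduli Spaces}\label{sec charts}

This section recalls the slice theorems and shows that two embeddings into smooth stacks are locally related by a morphism.

\subsection{Local structure}
A \emph{derived stack with good moduli space} will mean a derived Artin stack $X$, locally of finite presentation over $C$, such that $X_\cl$ is quasi-separated of finite type and has a good moduli space morphism $X_\cl\to M$ with affine diagonal.

An \'etale map $M'\to M$ determines an \'etale map $X_{M'}\to X$. A \emph{chart} is such a map with $M'$ affine, together with a presentation $X_{M'}=[U/G]$, where $U$ is an affine derived scheme. It is \emph{centered} at a closed point $x$ if $x$ is the image of a $G$-fixed point, in which case $G$ is the stabilizer $G_x$. To \emph{shrink} a chart is to replace $M'$ by an affine \'etale neighbourhood of the image of $x$. The word \emph{locally} refers to the \'etale topology of $M$. We use the following facts.
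\begin{enumerate}
\item[(L1)] Every closed point is the center of a chart. See \cite[Theorem~4.12]{AHR}, and \cite{AHPS} for the derived version.
\item[(L2)] Let $V'\to V$ be an equivariant map of affine $G$-schemes of finite type, \'etale at a fixed point. After inverting an invariant function on $V'$ that is nonzero there, it is the base change of an \'etale map $V'\git G\to V\git G$. This is Luna's fundamental lemma \cite[Theorem~6.10]{Alp10}.
\item[(L3)] On a chart, sheaves have no higher cohomology. Vector bundles are projective, and are summands of bundles $F\otimes\oO$ with $F$ a finite-dimensional representation. These bundles generate all perfect complexes under shifts, cones and summands.
\end{enumerate}

\subsection{Embedded charts}
Let $Y$ be a smooth stack, $P$ a connective perfect complex on it and $s\colon P\to\oO_Y$ a morphism. The derived zero locus is
\[
Z(s)=\Spec_Y(\oO_Y\otimes_{\Sym P}\oO_Y).
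\]
A map of $\oO_Y$-algebras $\oO_{Z(s)}\to\bB$ is a null-homotopy of the composite $P\to\oO_Y\to\bB$. The ideal $I$ of $Z(s)_\cl$ is the image of $h^0(s)$. We have $\bL_{Z(s)/Y}=P|_{Z(s)}[1]$, and the natural map $h^0(P|_{Z(s)_\cl})\to I/I^2$ is induced by $s$.

\begin{definition}
An \emph{embedded chart} is a chart of the form $Z(s)\subseteq Y=[V/G]$ with $V$ smooth and affine. We call $X$ \emph{admissible} if it is covered by embedded charts.
\end{definition}

An embedded chart can be recentered at any of its closed points, by applying (L1) to $Y$. It can be shrunk, because affine \'etale maps to $M'$ lift to $V\git G$ \cite[Tag~04D1]{Sta}.

\begin{lemma}\label{hensel}
Let $V'\to V$ be a smooth equivariant map of affine $G$-schemes of finite type, and $Z\subseteq V$ an invariant closed subscheme containing a fixed point $x$. After shrinking at $x$, any equivariant section $e$ over $Z$ extends equivariantly to $V$.
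\end{lemma}

\begin{proof}
The ideal of $e(Z)$ surjects onto $\Omega_{V'/V}|_{e(x)}$. Choose an equivariant splitting and let $V''\supseteq e(Z)$ be the zero locus of its image. Then $V''\to V$ is \'etale at $e(x)$, so by (L2) we may assume that it is a shrinking of $V$. Now $e(Z)$ is open and closed in the preimage of $Z$, and inverting an invariant function removes its complement. The inclusion $V''\subseteq V'$ gives the extension.
\end{proof}

\begin{lemma}\label{compare}
Let $j\colon X_{M'}\to Y$ and $j'\colon X_{M'}\to Y'$ be embedded charts, and $x$ a closed point of $X_{M'}$. After recentering and shrinking $Y$ at $x$, there is an affine morphism $h\colon Y\to Y'$ with $hj\simeq j'$.
\end{lemma}

\begin{proof}
Write $Y=[V/G]$ with $G=G_x$, write $Y'=[V'/G']$, and let $[U/G]\subseteq Y$ be the truncation of the chart. The map $j'$ gives an inclusion $G\subseteq G'$ and a $G'$-torsor on $[U/G]$. Over $x$, this torsor is isomorphic to the one induced from the $G$-torsor $U$. Apply Lemma~\ref{hensel} to the scheme of isomorphisms over $U$, with $Z=\{x\}$. After shrinking, the two torsors are isomorphic, so $j'_\cl$ comes from a $G$-equivariant map $U\to V'$.

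Now apply the lemma to $V\times_CV'\to V$, with $Z=U$, to extend this map to $V$. The resulting morphism $h$ is affine because $G'/G$ is affine.

The isomorphism $hj\simeq j'$ extends from the truncation along the Postnikov tower of $\oO_X$. Indeed, the obstructions lie in $H^n([U/G],j'^*\bT_{Y'}\otimes h^{-n}(\oO_X))$ for $n\ge1$, and these groups vanish because $\bT_{Y'}$ is connective.
\end{proof}

\section{Local Models of $(-1)$-Shifted Symplectic Stacks}\label{sec darboux}

Here we show that a $(-1)$-shifted symplectic stack is locally cut out by a $1$-form on a smooth stack. We will not need this form to be exact, or even closed.

\subsection{Darboux charts}

\begin{setup}\label{setup}
Let $\fX$ be a derived stack with good moduli space $M$ and with a $(-1)$-shifted symplectic form $\omega$ over $C$ \cite{PTVV}. Let $p\colon\fX\to X$ be either the identity or the rigidification by a central $\bG_m$ in the stabilizers, which is a $\bG_m$-gerbe.
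\end{setup}

The stack $X$ has the same good moduli space. A sufficiently small centered chart $[U/G]$ of $\fX$ gives a chart $[U/\bar G]$ of $X$, where $\bar G=G$ or $G/\bG_m$. Indeed, in the second case the representations of $\bar G$ give bundles of $\bG_m$-weight zero near the center. These descend to $X$, so $p$ is locally pulled back from $BG\to B\bar G$.

The form gives an equivalence $\theta\colon\bT_\fX[1]\to\bL_\fX$. As $p^*$ is fully faithful, the composite
\[
p^*\bL_X\lr\bL_\fX\xrightarrow{\ \theta^{-1}\ }\bT_\fX[1]\lr p^*\bT_X[1]
\]
descends to a map $\beta\colon\bL_X\to\bT_X[1]$. When working on an embedded chart we write $j\colon X\to Y$, omitting $M'$, and put
\[
u_Y=dj\circ\beta\colon\bL_X\lr\bT_Y|_X[1].
\]

\begin{definition}
A \emph{Darboux chart} is an embedded chart $Z(s)\subseteq Y=[V/\bar G]$ in which $P=[P_2\to T_V]$ is a complex of bundles in degrees $-1$ and $0$, together with maps $\alpha\colon\bT_Y\to\oO_Y$ and $b\colon P|_X\to\bT_Y|_X$ such that:
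\begin{enumerate}
\item[(D1)] $s$ and $\alpha$ agree on $T_V$;
\item[(D2)] $b$ restricts to the natural map $T_V|_X\to\bT_Y|_X$;
\item[(D3)] $u_Y$ is the composite of $\bL_X\to\bL_{X/Y}=P|_X[1]$ with $b[1]$.
\end{enumerate}
\end{definition}

\subsection{Existence}
We use two standard descriptions of a chart $[\Spec A/G]$ of $\fX$ centered at $x$.

\emph{Minimal models.} The complex $\bL_\fX$ has amplitude $[-2,1]$ by self-duality. After shrinking we may therefore take
\[
A=\bigl(\Sym_{\oO_V}(P_1[1]\oplus P_2[2]),\ \delta\bigr),
\]
where $V$ is a smooth affine $\bar G$-scheme, the $P_i$ are $\bar G$-equivariant bundles, and the differential of the resulting model of $\bL_\fX|_x$ is zero. This is \cite[Theorem~4.1]{BBJ}. Each choice in that proof splits a surjection of representations, so it can be made equivariantly; see also \cite[\S4]{Par}. Thus $X$ is locally $Z(s)$, with $P=[P_2\to P_1]$ and $s=\delta|_{P_1}$.

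\emph{The Cartan model.} The algebra $\cC=\Omega_A^\bullet\otimes\Sym\fg^\vee$ is graded by the internal degree $i\le0$, the form degree $k$ and the polynomial degree $l$. The total degree is $i+k+2l$. Its invariant part has the differential $D=\delta+\ddr+\iota$, where $\iota$ is contraction with the action. The form $\omega$ is represented by a possibly infinite sum of invariant elements of total degree $1$ with $k+l\ge2$, satisfying $D\omega=0$. See \cite{Yeu}; the comparison there applies equally to forms relative to $C$.

\begin{proposition}\label{darboux}
Every closed point $x$ of $X$ is the center of a Darboux chart. In particular, $X$ is admissible.
\end{proposition}

\begin{proof}
Take a minimal model and let $I=s(P_1)\subseteq\oO_V$. By minimality, $\theta$ is an isomorphism of complexes at $x$. After shrinking, it is an isomorphism of dg modules. The only term of $\omega$ with $i=-1$ is a $2$-form $\omega_2$. Its part that is linear in $\ddr P_1$ is a tensor in $P_1\otimes\Omega_V$, and this tensor is the component $c\colon T_V\xrightarrow{\sim}P_1$ of $\theta$.

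\emph{Step 1: for each $m\ge3$ there is an invariant $1$-form $\alpha_m$ on $V$ with}
\[
\alpha_m\equiv s\circ c\pmod{I^2\Omega_V},\qquad \iota\alpha_m\in I^{m-1}\otimes\fg^\vee.
\]
Let $\iota_\epsilon$ be contraction with the Euler vector field of the grading of $A$. Then $[\ddr+\iota,\iota_\epsilon]$ is multiplication by $i$. Put $H=\iota_\epsilon/i$ in internal degree $i<0$, and $H=0$ in internal degree $0$. The operator $\Phi=1-[D,H]$ commutes with $D$. It is the identity for $i=0$. For $i<0$ it equals $-[\delta,H]$, so it raises $i$ by one and preserves $l$.

Let $\fa=\ker(\cC\to\oO_V/I)$. The derivations $\delta,\ddr,\iota,\iota_\epsilon$ take values in $\fa$, so all these operators preserve each power of $\fa$. Modulo $\fa^m$ the sum $\omega$ is finite. Hence for large $n$ the class of $\Phi^n\omega$ has internal degree $0$ and total degree $1$, and is represented by an invariant $1$-form $\alpha_m$ on $V$. From $D\alpha_m\in\fa^m$ we get $\iota\alpha_m\in I^{m-1}\otimes\fg^\vee$.

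The terms of $\omega$ with $l>0$ do not contribute to $\alpha_m$, and those with $k\ge3$ lie in $\fa^3$. So modulo $I^2\Omega_V$ we have
\[
\alpha_m\equiv\Phi\omega_2=\delta\iota_\epsilon\omega_2=\pm\, s\circ c .
\]
Change the sign of $\alpha_m$ if necessary.

\emph{Step 2: construction of $\alpha$.} Apply the Artin--Rees lemma to the image of the $\oO_V$-linear map $\iota\colon\Omega_V\to\oO_V\otimes\fg^\vee$. For large $m$ it gives $\alpha'\in I^2\Omega_V$ with $\iota\alpha'=\iota\alpha_m$, and we may take $\alpha'$ invariant. Then $\alpha=\alpha_m-\alpha'$ kills $\fg$, so it is a map $\bT_Y\to\oO_Y$.

The difference $\alpha-s\circ c\colon T_V\to I^2$ lifts, along the surjection $s\colon IP_1\to I^2$, to an equivariant map $e\colon T_V\to IP_1$. After shrinking, $c+e$ is invertible. We use it to identify $P_1$ with $T_V$, and then (D1) holds.

\emph{Step 3: construction of $b$.} The dg module $\bT_Y|_X[1]$ is zero in degrees $\ge0$. The dg map $u_Y$ therefore kills the generators of $\bL_Y|_X$, which lie in degrees $0$ and $1$. This gives $b$ satisfying (D3). On $P_1$ it equals $c^{-1}$. Since $c^{-1}(c+e)$ is the identity modulo $I$, the two maps in (D2) agree on $h^0$. They are homotopic because $T_V|_X$ is projective.
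\end{proof}

\section{Intrinsic Stabilizer Reduction}\label{sec reduction}

In this section we define the blowups by a universal property and iterate them. The symplectic form plays no role.

Fix $d\ge1$. All stacks considered have stabilizers of dimension at most $d$. We use only charts with $\dim G\le d$, such as centered ones.

\subsection{Adapted modules}
Call a sheaf on a chart $[U/G]$ \emph{fixed} if it is zero, or if $\dim G=d$ and $G^0$ acts trivially on its sections over $U$. Recall that a simple sheaf is an irreducible representation of $G_x$ placed at a closed point $x$.

\begin{lemma}\label{fixed}
A sheaf is fixed if and only if all its simple subquotients are. A simple sheaf at $x$ is fixed if and only if $\dim G_x=d$ and $G_x^0$ acts trivially on it.
\end{lemma}

\begin{proof}
Subquotients of fixed sheaves are fixed. If a sheaf is not fixed, choose a nonzero finite-dimensional representation $F$ among its sections, with $F=F^{\mv}$ if $\dim G=d$. The coherent subsheaf generated by $F$ has a simple quotient. The image of $F$ in this quotient is nonzero, so the quotient is not fixed.

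The sections of a simple sheaf form an induced representation $\mathrm{Ind}_{G_x}^GF'$. The group $G^0$ acts trivially on it exactly when $G^0\subseteq G_x$ and $G^0$ acts trivially on $F'$.
\end{proof}

So being fixed does not depend on the presentation $[U/G]$. It is local on $M$, since taking moving parts commutes with \'etale base change on $U\git G$. It is therefore defined for sheaves on $X$. We call a complex fixed if its cohomology sheaves are.

\begin{definition}
Give the variable $t$ weight $-1$. A $\bZ$-graded $\oO_X[t]$-module or algebra $\kK=\bigoplus_n\kK_n$ is \emph{adapted} if $\kK/t=\cone(t)$ is zero in negative weights and fixed in weight zero.
\end{definition}

Adapted objects are closed under shifts, colimits and tensor products over an adapted algebra. They are also preserved by pushforward along an affine morphism, because the preimage of a chart $[U/G]$ is a chart $[U'/G]$ with the same group.

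Consider a chart with $\dim G=d$. For a representation $F$, let $F^+$ be the graded representation with $F^{\fix}$ in weight $0$ and $F^{\mv}$ in weight $1$. If $\kK$ is adapted, then $t\colon\kK_1^{\mv}\to\kK_0^{\mv}$ is an equivalence. Hence so is the map
\begin{equation}\label{divide}
\Map^{\mathrm{gr}}_G(F^+,\kK)\lr\Map_G(F,\kK_0),\qquad f\longmapsto f^{\fix}+tf^{\mv}.
\end{equation}

\subsection{Kirwan blowups}

\begin{thm-constr}\label{rees}
Let $X$ be admissible.
\begin{enumerate}
\item There is an initial adapted $\oO_X[t]$-algebra $\rR_X$, and it is connective. We put $X^+=[\Spec_X\rR_X/\bG_m]$.
\item For a perfect complex $K$, there is an initial object $K^+$ among adapted $\rR_X$-modules $\kK$ with a map $K\to\kK_0$. This gives an exact functor from perfect complexes on $X$ to perfect complexes on $X^+$, preserving $\oO$ and vector bundles.
\item If $Y$ is smooth and admissible, then $Y^+$ is smooth. For a zero locus $Z(s)\subseteq Y$ we have $Z(s)^+=Z(s^+)\subseteq Y^+$.
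\item An affine morphism $h\colon X'\to X$ of admissible stacks induces an affine morphism $h^+\colon X'^+\to X^+$, and $(h^*K)^+=(h^+)^*K^+$. If $h^*\rR_X$ is adapted, then it equals $\rR_{X'}$.
\end{enumerate}
\end{thm-constr}

\begin{proof}
For affine $h$, the functor $h_*$ preserves adapted objects. By adjunction, the pullback of an initial adapted object is initial as soon as it is adapted. This applies to restriction from a chart to a smaller one. Initial objects that exist locally and are preserved by restriction glue uniquely. We may thus prove (1)--(3) on centered embedded charts.

If $\dim G<d$, an algebra is adapted exactly when $t$ is invertible. Then $\rR_X=\oO_X[t^{\pm1}]$, $X^+=X$ and $K^+=K$. Assume now that $\dim G=d$.

Whenever (1) holds, \eqref{divide} shows that
\begin{equation}\label{free}
(F\otimes\oO_X)^+=F^+\otimes\rR_X .
\end{equation}
The complexes $K$ for which $K^+$ exists and is perfect are closed under shifts, cones and summands. So (2) follows from (1) by (L3).

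Let $Y=C\times[V/G]$ with $V$ a representation. Consider
\begin{equation}\label{linear}
\rR_Y=\oO_C[t]\otimes\Sym\bigl((V^\vee)^+\bigr),
\end{equation}
made into an $\oO_Y[t]$-algebra by sending $z\in V^\vee$ to $z^{\fix}+tz^{\mv}$. It is adapted, and it is initial by \eqref{divide} for $F=V^\vee$. For any smooth centered chart $[V/G]$, there is an equivariant map $V\to C\times T_xV$ that is \'etale at $x$. By (L2), the chart is locally a chart of the linear model. This proves (1) and (2) for smooth $Y$, and shows that $Y^+$ is smooth.

Next let $X=Z(s)\subseteq Y$. The complex $P^+$ is connective, as $P$ is a finite complex of bundles in degrees $\le0$. The algebra $\rR=\rR_Y\otimes_{\Sym P^+}\rR_Y$ of $Z(s^+)$ is therefore connective and adapted, and the map $P\to P^+_0$ makes it an $\oO_X[t]$-algebra. Any adapted $\oO_X[t]$-algebra $\bB$ is uniquely an $\rR_Y$-algebra. The $\rR_Y$-algebra maps $\rR\to\bB$ are the null-homotopies of $P^+\to\bB$. By (2), these are the null-homotopies of $P\to\bB_0$, that is, the $\oO_Y$-algebra maps $\oO_X\to\bB_0$. Thus $\rR$ is initial, which proves (1) and (3).

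For (4), the morphism $h^+$ comes from the unique map $\rR_X\to h_*\rR_{X'}$. The module $(h^+)^*K^+$ is adapted by \eqref{free}. The remaining claims follow from the adjunction in the first paragraph.
\end{proof}

These formulas also show that $X^+=X$ and $K^+=K$ on the locus $t\ne0$. This locus is dense when $X$ is smooth.

\begin{definition}
The \emph{Kirwan blowup} $\hat X\subseteq X^+$ is the open substack which over each chart is the union of the loci $\{f\ne0\}$, for $f\in h^0(\rR_X)$ invariant and of positive weight. We write $\hat K=K^+|_{\hat X}$.
\end{definition}

\begin{proposition}\label{one step}
For $Z(s)\subseteq Y$ we have $\hat{Z(s)}=Z(\hat s)\subseteq\hat Y$. The stack $\hat X$ is admissible, its good moduli space is proper over $M$, and its stabilizers have dimension less than $d$.
\end{proposition}

\begin{proof}
The map $h^0(\rR_Y)\to h^0(\rR_{Z(s)})$ is surjective, hence surjective on invariants. This gives the first claim.

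The invariants of $h^0(\rR_X)_{\ge0}$ form a finitely generated graded $\oO_M$-algebra $R$. Its weight zero part is a quotient of $\oO_M$, because $(\rR_Y)_0=\oO_Y$. So $\Proj R$ is proper over $M$. Each locus $\{f\ne0\}$ is the quotient of an affine derived scheme by $G\times\bG_m$, and its truncation has ring of invariants $R[f^{-1}]_0$. Thus $\Proj R$ is the good moduli space of $\hat X$. By the first claim, these loci give embedded charts.

For the stabilizers it suffices to treat the model \eqref{linear}, where
\[
Y^+=C\times[(\bA^1\times V)/(G\times\bG_m)].
\]
Suppose that $f(v)\ne0$, with $f$ invariant of weight $n>0$. Then the stabilizer of $v$ lies in $G\times\mu_n$. If it had dimension $d$, it would contain $G^0$. The moving coordinates would then vanish at $v$, and so would $f$.
\end{proof}

\subsection{The stabilizer reduction}
Apply the Kirwan blowup successively for $d,d-1,\dots,1$. Denote the results by $\tilde X\to X$ and $K\mapsto\tilde K$. They do not depend on the initial bound $d$, since a step is the identity when no stabilizer has the corresponding dimension.

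\begin{theorem}\label{reduction}
For admissible $X$, the stack $\tilde X_\cl$ is Deligne--Mumford and proper over $M$. The map $\tilde X\to X$ is an isomorphism over a neighbourhood of every closed point with finite stabilizer. Over an embedded chart we have $\tilde X=Z(\tilde s)\subseteq\tilde Y$, with $\tilde Y$ a smooth Deligne--Mumford stack.
\end{theorem}

\begin{proof}
By Proposition~\ref{one step}, the stabilizers of $\tilde X$ are finite and its good moduli space is proper over $M$. By (L1), the map from $\tilde X_\cl$ to that space is locally $[U/G]\to U/G$ with $G$ finite, so it is proper. Over a chart of $X$ with finite group, every step is the identity. The last claim follows by iterating Proposition~\ref{one step}.
\end{proof}

\begin{proposition}\label{same stack}
The stack $\tilde X_\cl$ is the intrinsic stabilizer reduction of $X_\cl$ defined in \cite{KLS,Sav}.
\end{proposition}

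\begin{proof}
Take a centered embedded chart with $\dim G=d$ and ideal $I\subseteq\oO_V$. By \eqref{linear}, $\rR_Y$ is the extended Rees algebra of $V^{G^0}\subseteq V$. So $\hat Y$ is the GIT semistable locus in the blowup of $Y$ along $[V^{G^0}/G]$, and $t$ is the equation of the exceptional divisor.

Every equivariant map $F\to I$ lifts to $P$, and some such lift generates $h^0(P)$. By \eqref{free}, the ideal of $Z(\hat s)_\cl$ is therefore generated by $I^{\fix}$ and $t^{-1}I^{\mv}$. This is the definition of the Kirwan blowup in \cite[\S4]{Sav}. In both constructions, the identifications between charts are induced by maps of the smooth ambient stacks.
\end{proof}

\subsection{Functoriality}
Let $h\colon X'\to X$ be an affine morphism of admissible stacks. The open substack $(h^+)^{-1}(\hat X)$ is a union of loci $\{h^*f\ne0\}$. Hence it lies in $\hat X'$, is the preimage of an open subspace of the good moduli space, and is affine over $\hat X$. By iteration we obtain a morphism $\tilde h$ from an open substack of $\tilde X'$ to $\tilde X$, and there $\tilde{h^*K}=\tilde h^*\tilde K$.

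This is compatible with composition: the domain of $\tilde{hj}$ is the preimage under $\tilde\jmath$ of the domain of $\tilde h$. For a chart, and for an inclusion $Z(s)\subseteq Y$, the induced morphism is defined everywhere.

\begin{lemma}\label{base change}
We have $\tilde X'=\tilde X\times_XX'$, with projection $\tilde h$, in the following cases:
\begin{enumerate}
\item $X'$ is the fiber of $X$ over a closed point of $C$;
\item $X'$ is the $\bG_m$-torsor of a line bundle $\lL$ which, locally on $M$, has a trivial positive power.
\end{enumerate}
\end{lemma}

\begin{proof}
Both hypotheses persist after a blowup, so it suffices to treat one step. We must check that $h^*\rR_X$ is adapted and that the open substacks match.

In case (1), we tensor over $\oO_C$ with a residue field. This commutes with taking moving parts and invariants.

In case (2), we have $h_*h^*\rR_X=\bigoplus_{n\in\bZ}\rR_X\otimes\lL^n$. Identity components of stabilizers act trivially on $\lL$, so this is adapted by Lemma~\ref{fixed}. An invariant element of positive weight is a sum of invariant elements of the summands. Locally, each of these has a power which is a unit times an invariant element of $\rR_X$ of positive weight.
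\end{proof}

\begin{lemma}\label{derivations}
A map $u\colon\bL_X\to K$ to a perfect complex induces a canonical map $\tilde u\colon\bL_{\tilde X}\to\tilde K$. This is natural in $K$ and commutes with restriction to charts and to fibers over $C$. If $X=Z(s)\subseteq Y$, the projection $\bL_X\to P|_X[1]$ induces the projection $\bL_{\tilde X}\to\bL_{\tilde X/\tilde Y}=\tilde P|_{\tilde X}[1]$.
\end{lemma}

\begin{proof}
Again we treat one step. With $\Theta=[\Spec\bC[t]/\bG_m]$, there is an exact triangle
\[
\bL_X|_{X^+}\lr\bL_{X^+/C\times\Theta}\lr\bL_{X^+/X\times\Theta}.
\]
Maps from the third term to an adapted module $\kK$ are graded $\oO_X[t]$-algebra sections of the square-zero extension $\rR_X\oplus\kK\to\rR_X$. They form a contractible space, because $\rR_X$ is initial. The same holds for all shifts of $\kK$.

It follows that $\bL_X|_{X^+}\to K|_{X^+}\to K^+$ extends uniquely to the middle term. Compose this extension with $\bL_{X^+}\to\bL_{X^+/C\times\Theta}$ and restrict to $\hat X$. All the compatibilities follow from uniqueness. For the last one, the projection to $\bL_{X^+/Y^+}=P^+|_{X^+}[1]$ is such an extension.
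\end{proof}

\section{Obstruction Theory}\label{sec obs}

We first construct a vector bundle on the stabilizer reduction of a smooth stack. We then use it to extract a perfect obstruction theory from $\bL_{\tilde X}$.

\subsection{A vector bundle on the ambient stack}
For a smooth admissible stack $Y$, let $\tilde\bT_Y$ be the complex $\tilde K$ for $K=\bT_Y$. It is connective. Put
\[
N_Y=h^0(\tilde\bT_Y)/\text{torsion}.
\]
Every map from $\tilde\bT_Y$ to a vector bundle factors uniquely through $N_Y$.

\begin{proposition}\label{bundle}
The sheaf $N_Y$ is locally free, of the same rank as $\Omega_{\tilde Y}$. Its formation commutes with restriction to fibers over $C$.
\end{proposition}

\begin{proof}
We prove local freeness by induction on the maximal dimension $d$ of a stabilizer. If $d=0$, then $N_Y$ is the tangent bundle. The claim is local, so we may otherwise assume that $Y=C\times[V/G]$, with $V$ a representation and $\dim G=d$. Then $\bT_Y$ is the action map
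\[
\rho\colon\fg\otimes\oO\lr V\otimes\oO,\qquad \rho(\xi)=\sum_a\xi v_a\otimes z_a,
\]
where $v_a$ is a basis of $V^{\mv}$ and $z_a$ are the dual coordinates.

Let $Y'\subseteq C\times\bA^1\times[V/G]$ be the preimage of $\hat Y$. It is smooth and admissible, with stabilizers of dimension less than $d$. Its tangent complex is the sum of $\oO\cdot\partial_t$ and an action map $\rho'$, given by the same formula as $\rho$. The projection $h\colon Y'\to\hat Y$ is a $\bG_m$-torsor. An invariant $f$ of positive weight trivializes a power of the associated line bundle over $\{f\neq0\}$. By Lemma~\ref{base change}, $\tilde h\colon\tilde{Y'}\to\tilde Y$ is again a $\bG_m$-torsor.

By \eqref{free}, $h^*\hat\rho$ is a map $\fg\otimes\oO\to V\otimes\oO$. Both $\xi v_a$ and $z_a$ are moving, so each acquires a factor $t$ under the blowup. One factor is divided out when $\xi$ is moving. Hence
\[
h^*\hat\rho=\rho'\circ e,\qquad e=t^2\oplus t\ \text{ on }\ (\fg^{\fix}\oplus\fg^{\mv})\otimes\oO .
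\]
Perform the remaining blowups. The map $\tilde e$ is invertible on a dense open substack, so the cokernels of $\tilde{\rho'}\circ\tilde e$ and $\tilde{\rho'}$ agree modulo torsion. Therefore
\[
N_{Y'}\simeq\oO\oplus\tilde h^*N_Y .
\]
The left side is locally free by induction, hence so is $N_Y$.

Away from the exceptional divisors, $N_Y$ is the tangent bundle. This gives the rank. For $c\in C$, the restriction of $N_Y$ to $\tilde Y_c$ is a locally free quotient of $h^0(\tilde\bT_{Y_c})$ of full generic rank, so it is $N_{Y_c}$.
\end{proof}

\subsection{The perfect obstruction theory}
Let $X$ be as in Setup~\ref{setup}, and write
\[
\tM=\tilde X_\cl,\qquad \bL=\bL_{\tilde X}|_{\tM}.
\]
On an embedded chart $X\subseteq Y$, Lemma~\ref{derivations} gives maps
\[
\bL_{\tilde X}\xrightarrow{\ \tilde u_Y\ }\tilde\bT_Y|_{\tilde X}[1]\lr N_Y|_{\tilde X}[1].
\]
Restrict them to $\tM$ and define
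\[
S_Y=\ker\bigl(h^{-1}(\bL)\lr N_Y|_{\tM}\bigr).
\]

\begin{lemma}\label{subsheaf}
The $S_Y$ are the restrictions of a single subsheaf $S\subseteq h^{-1}(\bL)$.
\end{lemma}

\begin{proof}
The formation of $S_Y$ commutes with recentering and shrinking. By symmetry, it is enough to show that $S_Y\subseteq S_{Y'}$ locally, for two embedded charts $j,j'$ over the same $M'$.

Take $h\colon Y\to Y'$ as in Lemma~\ref{compare}, so that $u_{Y'}=dh\circ u_Y$. The morphism induced by $hj\simeq j'$ is defined everywhere, so $\tilde h$ is defined on a neighbourhood of $\tilde X$ in $\tilde Y$. There $dh$ induces a map $\tilde\bT_Y\to\tilde h^*N_{Y'}$. Its target is a vector bundle, so it factors through $N_Y$. Thus $h^{-1}(\bL)\to N_{Y'}|_{\tM}$ factors through $N_Y|_{\tM}$.
\end{proof}

\begin{theorem}\label{pot}
Let $\bE=\cone(S[1]\to\tau^{\ge-1}\bL)$. The natural map $\tau^{\ge-1}\bL\to\tau^{\ge-1}\bL_{\tM}$ factors uniquely through a map
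\[
\phi\colon\bE\lr\tau^{\ge-1}\bL_{\tM},
\]
and $\phi$ is a perfect obstruction theory of rank zero relative to $C$. It commutes with restriction to fibers over $C$. Over a chart of $X$ with finite group, $S=0$.
\end{theorem}

\begin{proof}
Work first on a Darboux chart. Let $J$ be the ideal of $\tM$ in $\tilde Y$, and put
\[
Q=h^0(\tilde P|_{\tM}),\qquad N=N_Y|_{\tM},\qquad\Omega=\Omega_{\tilde Y}|_{\tM}.
\]
Since $\tilde X=Z(\tilde s)$, the natural map in the statement is
\[
[\,Q\to\Omega\,]\lr[\,J/J^2\to\Omega\,],
\]
given by the surjection $\bar s\colon Q\to J/J^2$ induced by $\tilde s$ and by the identity of $\Omega$.

The map $\tilde\alpha\colon\tilde\bT_Y\to\oO$ factors through $N_Y$, and its image is $J$ by (D1). So $\tilde b$ and $\tilde\alpha$ induce maps
\begin{equation}\label{chain}
\tilde{T_V}|_{\tM}\twoheadrightarrow Q\xrightarrow{\ \bar b\ }N\xrightarrow{\ \bar\alpha\ }J/J^2 .
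\end{equation}
By (D2), the composite of the first two arrows is the natural surjection, so $\bar b$ is surjective. By (D1), it follows that $\bar\alpha\circ\bar b=\bar s$. Hence $\ker\bar b\subseteq\ker\bar s\subseteq h^{-1}(\bL)$. By (D3) and Lemma~\ref{derivations}, the map defining $S$ is the restriction of $\bar b$ to $h^{-1}(\bL)$. We conclude that
\[
S=\ker\bar b,\qquad \bar s(S)=0,\qquad\bE\simeq[\,N\to\Omega\,].
\]

Darboux charts cover $X$, so the map of sheaves $S\to h^{-1}(\bL_{\tM})$ is zero. For degree reasons,
\[
\Hom(S[1],\tau^{\ge-1}\bL_{\tM})=\Hom(S,h^{-1}(\bL_{\tM})),\qquad \Hom(S[2],\tau^{\ge-1}\bL_{\tM})=0 .
\]
Thus $\phi$ exists globally and is unique. On a Darboux chart it is given by the surjection $\bar\alpha$ and the identity of $\Omega$. It is therefore bijective on $h^0$ and surjective on $h^{-1}$. By Proposition~\ref{bundle}, $\bE$ is perfect of amplitude $[-1,0]$ and rank zero.

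Let $c\in C$. By Lemma~\ref{base change}, the fiber $\tilde X_c$ is the stabilizer reduction of $X_c$. Write $\bL_c$, $S_c$, $\bE_c$ for the objects attached to $X_c$. Darboux charts restrict to Darboux charts, and $N_Y$ restricts to $N_{Y_c}$. The local description then shows that $\tau^{\ge-1}\bL_c\to\bE|_{\tM_c}$ kills $S_c$ and induces an isomorphism $\bE_c\simeq\bE|_{\tM_c}$. It is compatible with the maps $\phi$ by their uniqueness.

Finally, if the group of the chart is finite, then $\tilde Y=Y$ and $N_Y=T_V$. The composite of the first two arrows in \eqref{chain} is then the identity, so $\bar b$ is injective.
\end{proof}

\begin{exam}
The passage to the quotient by $S$ cannot be omitted. Let $\bG_m$ act on $\bC^2$ with weights $1,-1$, and let $X$ be the derived critical locus of $x^2y^2$ on $Y=[\bC^2/\bG_m]$. Its truncation is an example in \cite{KLS,Sav}. Here $\tilde Y=[\bA^1/\mu_2]$ and $\tilde s=2t^2(xy^2,x^2y)$, with $x$ and $y$ invertible, so $\tM=\{t^2=0\}$. The differential of $\tilde P$ is $t^2(x,-y)$, which vanishes on $\tM$. Thus $\tau^{\ge-1}\bL$ has rank $-1$. The sheaf $S$ is the line spanned by $(x,-y)$, and $\bE$ gives a virtual cycle of degree $1$.
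\end{exam}

\begin{remark}
The following dictionary with \cite{KLS,Sav} is not used in the proof. When $C$ is a point, one can use derived critical charts \cite[Theorem~3.1.5]{BDIKP}, so that $\alpha=df$. The dual of $\hat{T_V}$ is then the blowup bundle $F_{\hat V}$ of \cite{KLS}. At the last stage, $N_Y^\vee$ is their reduced bundle $F^{\mathrm{red}}$, and $[N\to\Omega]$ is their local obstruction theory. Their obstruction sheaves are glued by pulling back $1$-forms, which is dual to the map $N_Y\to\tilde h^*N_{Y'}$ in Lemma~\ref{subsheaf}.
\end{remark}

\section{Donaldson--Thomas Invariants of Semistable Complexes}\label{sec DTK}

It remains to place the moduli stacks in Setup~\ref{setup} and to take degrees.

\subsection{Stability conditions}
We use the definitions of \cite[\S6]{Sav}. A stability condition $\sigma$ consists of a heart in $D^b(\Coh W)$, a class $\gamma\in H^*(W,\bQ)$, and an additive locally constant function $p_\gamma$ on the objects of the heart. The function takes values in a totally ordered abelian group and vanishes on objects of class $\gamma$. Such an object is semistable if $p_\gamma\le0$ on its subobjects, and stable if the inequality is strict on proper nonzero ones. As rigidification requires, the semistable objects are taken to be nonzero.

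One calls $\sigma$ \emph{nice} if the semistable objects form an open substack of finite type in Lieblich's stack $\Perf(W)$ of universally gluable complexes \cite{Lie}, and this substack satisfies the existence part of the valuative criterion. Examples include Gieseker stability and the Bridgeland and polynomial stability conditions listed in \cite{Sav}.

Let $W\to C$ be a smooth projective family of Calabi--Yau threefolds. A family of nice stability conditions on its fibers is \emph{nice} if the fiberwise semistable objects form an open substack of finite type in $\Perf(W/C)$, with a good moduli space that is proper over $C$.

We need the following facts about these stacks.
\begin{enumerate}
\item[(M1)] For nice $\sigma$, the semistable stack has a separated good moduli space \cite[\S7]{AHLH}, which is then proper by the valuative criterion. Stable objects are closed points with automorphism group $\bC^*$.
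\item[(M2)] The stack $\Perf(W/C)$ has affine diagonal \cite[Chapter \emph{Moduli Stacks}]{Sta}.
\item[(M3)] It is the truncation of a derived Artin stack locally of finite presentation over $C$ \cite{TV}. A trivialization of $K_{W/C}$ gives this stack a $(-1)$-shifted symplectic form over $C$ \cite[Theorems~2.5 and~2.12]{PTVV}.
\end{enumerate}

Let $\fX$ be the derived stack of semistable objects. Let $X$ be its quotient by the action of $B\bG_m$ given by tensoring with line bundles (see e.g.\ \cite[\S4.2]{PY}). Then $\mM=X_\cl$ is the rigidified moduli stack. If $K_{W/C}$ is trivial, we are in Setup~\ref{setup}.

In general $K_{W/C}$ is trivial Zariski locally on $C$, so $X$ is still admissible. A change of trivialization multiplies $u_Y$ by a unit of $\oO_C$ and does not change $S$. Hence Theorem~\ref{pot} applies, and its output involves no choices.

\subsection{Generalized DT invariants via Kirwan blowups}

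\begin{thm-defi}\label{DTK}
Let $\sigma$ be a nice stability condition on $W$. Then $\tM$ is a proper Deligne--Mumford stack, and $\tM\to\mM$ is an isomorphism over the stable locus. The map $\phi$ is a perfect obstruction theory of virtual dimension zero, extending the symmetric obstruction theory of the stable locus. We set
\[
\mathrm{DTK}(\mM)=\deg\,[\tM]^{\vir}\in\bQ .
\]
\end{thm-defi}

\begin{proof}
The claims about $\tM$ follow from Theorem~\ref{reduction} and (M1). By Theorem~\ref{pot}, $\phi$ is a perfect obstruction theory of rank zero. It therefore defines a class $[\tM]^{\vir}\in A_0(\tM)$ \cite{BF,Kre}.

Over the stable locus $S=0$, so there $\bE=\tau^{\ge-1}(\bL_X|_\mM)$. This is the usual symmetric obstruction theory \cite{Tho,HT}, whose dual has fiber $(\tau^{[1,2]}R\Hom(E,E))[1]$ at an object $E$.
\end{proof}

Restricting $\phi$ to an \'etale cover gives a semi-perfect obstruction theory in the sense of \cite{CL}, with the tautological gluing maps and the same virtual cycle.

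\subsection{Deformation invariance}

\begin{theorem}\label{def inv}
For a nice family over $C$, the stack $\tM$ is Deligne--Mumford and proper over $C$, and its fiber $\tM_c$ is the stabilizer reduction of $\mM_c$. It has a virtual cycle $[\tM]^{\vir}\in A_{\dim C}(\tM)$ such that
\[
i_c^![\tM]^{\vir}=[\tM_c]^{\vir}
\]
for every closed point $i_c\colon\{c\}\to C$. In particular, $\mathrm{DTK}(\mM_c)$ does not depend on $c$.
\end{theorem}

\begin{proof}
The first sentence follows from Theorem~\ref{reduction} and Lemma~\ref{base change}. By Theorem~\ref{pot}, $\phi$ is a relative perfect obstruction theory which restricts to that of each fiber. The displayed formula is then the base change property of virtual cycles \cite[Proposition~7.2]{BF}.

The pushforward of $[\tM]^{\vir}$ to $C$ is $a[C]$ for some $a\in\bQ$. Gysin maps commute with proper pushforward, so $\deg\,[\tM_c]^{\vir}=a$ for every $c$.
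\end{proof}

\begin{remark}
As in \cite{Sav}, nice families are supplied by GIT for Gieseker stability, and by \cite{BLMNPS} for the Bridgeland stability conditions considered there.
\end{remark}

\end{document}
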